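# Dual cascade of interacting particles: steady wave turbulence in the Klein-Gordon model with a Mexican-hat potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex Klein-Gordon equation with a Mexican-hat potential carries massive waves and massless Goldstone waves, whose resonant interactions conserve energy and particle number. The cascade known for this system is an approximate, slowly evolving state that requires a strong condensate to be given in advance. We show that the full three-dimensional kinetic equations have a steady dual cascade, with no assumed condensate and no relativistic approximation. Energy flows to large wavenumbers on a $k^{-3/2}$ spectrum, while particles flow to small wavenumbers on a new $k^{-7/2}$ spectrum of Goldstone waves. This inverse cascade is nonlocal: the transfer at wavenumber $k$ is carried out by waves of wavenumber of order $1/k$. For any positive values of the two fluxes, we construct positive spectra that solve the kinetic equations exactly, with a source that decays faster than any power at both ends. Conversely, we prove that every steady state with a power-law tail steeper than energy equipartition is such a dual cascade, and we compute both Kolmogorov constants. In particular, the energy cascade cannot be steady without the inverse cascade.

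## I. Introduction

A wave system with two positive invariants is expected to send them in opposite directions across scales [1–3]. In the classical examples, each invariant is carried by local interactions and has its own Kolmogorov-Zakharov (KZ) spectrum. The situation is less clear when the resonances couple very different scales. Consider the Klein-Gordon Mexican-hat (KGMH) equation,

$$
\psi_{tt}-\Delta\psi+(|\psi|^2-1)\psi=0 . \tag{1}
$$

Small perturbations of the state $\psi=1$ consist of massive $a$-waves, with frequency $\omega^a_k=\sqrt{2+k^2}$, and massless $b$-waves, with frequency $k$. They model sigma mesons and pions. Their dominant interaction is $a\rightleftharpoons b+b$, which conserves the energy and the particle number $2N_a+N_b$.

Gallet, Nazarenko and Dubrulle [4] derived the kinetic equations of this system at zero charge. They showed that the relativistic limit of these equations has no local KZ solution, and they found no inverse cascade. They then assumed a strong condensate of $b$-waves and obtained, by a multiple-scale expansion, a reduced equation with an energy cascade $k^{-3/2}$. This is the exponent of acoustic turbulence [5] and of scalar fields coupled to a condensate [6].

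That description leaves the long waves undetermined. The condensate is placed at $k=0$, whereas two $b$-waves resonate only if $k_1k_2\ge1/2$. It must therefore stand for waves of small nonzero wavenumber, whose spectrum is not computed. Moreover it keeps growing, so the state is not steady.

In this paper we solve for the long and short waves together, in three dimensions. A steady state with energy flux $\mathcal P$ and particle flux $\mathcal Q$ has

$$
n^a_k\simeq n^b_k\simeq C\,k^{-3/2}\quad(k\to\infty),\qquad n^b_k\simeq B\,k^{-7/2}\quad(k\to0), \tag{2}
$$

with

$$
C=\left[\frac{\mathcal P}{16\pi^3(\pi-4\ln2)}\right]^{1/2},\qquad B=\frac{15\,\mathcal Q}{64\sqrt2\,\pi^3\,C}. \tag{3}
$$

The amplitude of the inverse cascade thus depends on both fluxes, as $\mathcal Q\,\mathcal P^{-1/2}$.

Dual cascades have been observed in simulations of scalar fields, where the inverse transfer is attributed to elastic scattering [7]. Nonlocal spectra on a given condensate are also known for gravity waves [8]. On the mathematical side, Collot, Dietert and Germain [9] constructed forced steady states of the four-wave Schrödinger kinetic equation close to its particle-cascade spectrum, and Wang [10] proved convergence to them in time. These two works perturb an exact power-law solution. No such solution is available here, and the two ends of the spectrum remain coupled at leading order.

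In section II we write the isotropic kinetic equations and their fluxes. Section III explains the exponent $7/2$ by a short heuristic argument, on which nothing later depends. In section IV we prove that (2) and (3) are forced on any steady state with a power-law tail steeper than $k^{-1}$. In section V we construct such states for all positive $\mathcal P$ and $\mathcal Q$. The longer estimates are given in the appendices.

## II. Wave kinetic equations

### A. Isotropic systems

We start from the kinetic equations of [4], to which we add sources:

$$
\begin{aligned}
\dot n^a_{\bf k}&=4\pi\!\int |V^{\bf k}_{12}|^2\,(n^b_1n^b_2-2n^b_1n^a_{\bf k})\,\delta(\omega^a_k-k_1-k_2)\,\delta({\bf k}-{\bf k}_1-{\bf k}_2)\,d{\bf k}_1d{\bf k}_2+F^a_k,\\
\dot n^b_{\bf k}&=8\pi\!\int |V^{1}_{2\bf k}|^2\,(n^a_1n^b_2+n^a_1n^b_{\bf k}-n^b_2n^b_{\bf k})\,\delta(\omega^a_1-k_2-k)\,\delta({\bf k}_1-{\bf k}_2-{\bf k})\,d{\bf k}_1d{\bf k}_2+F^b_k,
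\end{aligned}\tag{4}
$$

where $|V^1_{23}|^2=1/(8\omega^a_1k_2k_3)$. We call the sources *localized* if they are continuous, if they decay faster than any power as $k\to\infty$, and if $F^b$ also vanishes faster than any power as $k\to0$. They may have either sign, and so include both pumping and damping. The net injection rates per unit volume are

$$
\mathcal P=\int(\omega^a_kF^a_k+kF^b_k)\,d{\bf k},\qquad \mathcal Q=\int(2F^a_k+F^b_k)\,d{\bf k}.
$$

For isotropic spectra, the angular integral of the wave-vector delta function equals $2\pi/(kk_1k_2)$ when the three wavenumbers form a triangle, and zero otherwise. The collision integrals then have prefactors $\pi^2/(k\omega^a_k)$ and $2\pi^2/k^2$. These are larger by a factor $\pi/2$ than those printed in [4], a difference that only rescales time.

We multiply all frequencies by $\sqrt2$. We write $n(p)$ for the massless spectrum at $p=\sqrt2\,k$, and $a(\omega)$ for the massive spectrum at $\omega=\sqrt2\,\omega^a_k\ge2$. Two massless waves $p$ and $r$ then resonate with a massive wave $p+r$ exactly when $pr\ge1$. Their net rate of fusion is proportional to

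$$
T(p,r)=n(p)n(r)-a(p+r)\,[n(p)+n(r)] .
$$

Throughout the paper, $q\ge1$ and $\omega$ are related by

$$
\omega=q+1/q .
$$

A massive wave of frequency $\omega$ interacts with the massless waves in $[1/q,q]$. The steady equations read

$$
I_a(\omega)\equiv\frac12\int_{1/q}^{q}T(p,\omega-p)\,dp=-f_a(\omega),\qquad I_b(p)\equiv\int_{1/p}^\infty T(p,r)\,dr=f_b(p), \tag{5}
$$

with $f_a=k\omega^a_kF^a/(\sqrt2\pi^2)$ and $f_b=k^2F^b/(\sqrt2\pi^2)$. No approximation has been made. The rescaled injection rates are

$$
P=\int\omega f_a\,d\omega+\int pf_b\,dp=\frac{\mathcal P}{2\sqrt2\,\pi^3},\qquad Q=2\int f_a\,d\omega+\int f_b\,dp=\frac{\mathcal Q}{4\pi^3}. \tag{6}
$$

### B. Fluxes of energy and particles

Let $P(q)$ and $Q(q)$ denote the integrals (6) restricted to massive waves below $\omega$ and massless waves in $[1/q,q]$. Triads with $p+r<\omega$ lie entirely in this set and conserve both invariants. Integrating (5) therefore leaves

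$$
Q(q)=\int_{1/q}^q dp\int_{\omega-p}^\infty T\,dr,\qquad P(q)=\int_{1/q}^q p\,dp\int_{\omega-p}^\infty T\,dr . \tag{7}
$$

For localized sources, $P(q)-P$ and $Q(q)-Q$ are $O(q^{-\infty})$, that is, smaller than any power of $1/q$.

We will use the integrated spectra

$$
M(p)=\int_p^\infty n,\qquad A(\omega)=\int_\omega^\infty a,\qquad D(q)=M(q)-A(\omega),\qquad Z(p)=\int_p^1(r-p)\,n(r)\,dr .
$$

For $p<1$ we have $-Z'=M(p)-M(1)$ and $Z''=n$. The collision integral of a long wave is

$$
I_b(1/q)=n(1/q)\,D(q)-R(q),\qquad R(q)=\int_q^\infty a(r+1/q)\,n(r)\,dr . \tag{8}
$$

Below, $f\sim g$ means $f/g\to1$, and $f\lesssim g$ means that $f$ is bounded by a constant times $g$.

## III. Coupling between long and short waves

Suppose that the long waves are intense. Equation (8) then requires $D\simeq0$, or after differentiation

$$
(1-q^{-2})\,a(q+1/q)\simeq n(q).
$$

For $n=cq^{-3/2}$, this gives the massive waves a small excess, $a(\omega)-n(\omega)\simeq\frac52c\,\omega^{-7/2}$. The rate of a triad containing a long wave $p$ and a short wave $q$ becomes

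$$
T(p,q)\simeq n(p)\,[n(q)-a(p+q)]\simeq\frac c2\,n(p)\,q^{-7/2}\,(3pq-5).
$$

Short waves at $q$ thus absorb long waves with $p>5/(3q)$, and emit longer ones with $1/q<p<5/(3q)$. They act as catalysts that move particles towards $p=0$.

In a steady state, absorption and emission balance at each $q$. For $n(p)\propto p^{-y}$, this means

$$
\int_1^\infty u^{-y}(3u-5)\,du=\frac3{y-2}-\frac5{y-1}=0,
$$

hence $y=7/2$. We now turn to the proofs.

## IV. Universality of the dual cascade

In this section we establish the following.

**Result 1.** *Let $n^a_k$ and $n^b_k$ be continuous, positive, isotropic steady solutions of (4) with localized sources. Suppose that $n^b_k\sim Ck^{-s}$ as $k\to\infty$, for some $C>0$ and $s>1$. Then $s=3/2$, $\mathcal P>0$, $\mathcal Q>0$, and*

$$
n^a_k\sim Ck^{-3/2}\quad(k\to\infty),\qquad \int_k^1n^b_{k'}\,dk'\sim\tfrac25Bk^{-5/2}\quad(k\to0),
$$

*where $C$ and $B$ are given by (3).*

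The last relation says that the average of $n^b$ over any shell $[k,(1+\delta)k]$ follows $Bk^{-7/2}$. No asymptotic behavior is assumed for the massive waves or for the long waves. In rescaled variables, the hypothesis is $n(q)\sim cq^{-s}$.

### A. Spectrum of the massive waves

The first equation in (5) reads

$$
a(\omega)\int_{1/q}^qn\,dp=\int_{1/q}^{\omega/2}n(p)\,n(\omega-p)\,dp+f_a(\omega). \tag{9}
$$

Because $s>1$, the range $p>\sqrt\omega$ contributes $o(1)$ to the integral on the left and $o(\omega^{-s})$ to the integral on the right. Over the remaining range, $\int n\,dp$ is bounded away from zero and $n(\omega-p)\sim c\omega^{-s}$ uniformly. Hence $a(\omega)\sim c\omega^{-s}$.

Equation (8) now gives

$$
n(1/q)\,D(q)=R(q)+f_b(1/q)\sim\frac{c^2}{2s-1}\,q^{1-2s}. \tag{10}
$$

Thus $D>0$ for large $q$. Since $a\sim n$, we also have $D=o(q^{1-s})$.

### B. Particle budget

The combination $Q(q)-P(q)/q$ is useful because it reduces to a sum of positive terms. We show in appendix A that

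$$
[1+o(1)]\left[D(q)M(1/q)+c\,q^{-s}Z(1/q)\right]+E(q)=Q-\frac Pq+O(q^{-\infty}), \tag{11}
$$

where $E(q)$ is positive for large $q$ and tends to zero.

It follows that $Q\ge0$, that $D(q)M(1/q)$ is bounded, and that $Z(p)\lesssim p^{-s}$. Since $Z$ is convex, the last bound implies $M(p)\lesssim p^{-s-1}$. Integration by parts then gives, for small $x$,

$$
\int_x^1p\,n\,dp\lesssim x^{-s},\qquad\int_x^1p^2n\,dp\lesssim x^{1-s}. \tag{12}
$$

### C. Energy budget

In appendix B we evaluate the energy flux through a smooth cut-off at a large frequency $K$. For any fixed $0<\epsilon\le1/4$, the result is

$$
P=c^2K^{3-2s}\left[\Phi_\epsilon+O(\epsilon)+o(1)\right]+X_D+X_L+o(1/K). \tag{13}
$$

The $O(\epsilon)$ term is uniform in $K$. The number $\Phi_\epsilon>0$ comes from local triads and increases as $\epsilon$ decreases. The nonlocal terms satisfy

$$
|X_D|\lesssim\max_{K/2\le r\le2K}D(r)\int_{1/r}^Kp\,n\,dp,\qquad |X_L|\lesssim K^{-s}\int_{1/(2K)}^1p^2n\,dp\lesssim\frac1K . \tag{14}
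$$

For any $\delta>0$,

$$
D(r)\int_{1/r}^Kp\,n\,dp\le\delta\,D(r)M(1/r)+D(r)\int_\delta^Kp\,n\,dp .
$$

The first term is $O(\delta)$. The second is $o(1)+o(K^{3-2s})$, because $D=o(K^{1-s})$. As $\delta$ is arbitrary, $X_D=o(1)+o(K^{3-2s})$.

We now let $K\to\infty$ in (13), with $\epsilon$ small. For $s<3/2$ the right-hand side diverges, which is impossible. For $s>3/2$ we obtain $P=0$. For $s=3/2$ we further let $\epsilon\to0$ and obtain, with the limit computed in appendix C,

$$
P=(2\pi-8\ln2)\,c^2>0 . \tag{15}
$$

In both remaining cases $P\ge0$. The left-hand side of (11) is at least a positive multiple of $q^{-s}$, so $Q$ cannot vanish. Therefore $Q>0$.

### D. Spectrum of the long waves

Let $g(p)=(Q/c)\,p^{-s}$. Equation (11) becomes

$$
\frac{D(1/p)M(p)}Q+\frac{Z(p)}{g(p)}\to1\qquad(p\to0), \tag{16}
$$

so that $\limsup Z/g\le1$. We prove by a maximum principle that $Z/g\to1$.

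Fix $0<\delta<1$, and consider the open set $\mathcal O$ on which $Z<(1-\delta)g$. At small $p$ in $\mathcal O$, equation (16) gives $D(1/p)M(p)\ge\delta Q/2$. Using $D\to0$ and (10), we deduce that

$$
M(p)\to\infty\quad\text{and}\quad\frac{n(p)}{M(p)}\lesssim p^{2s-1}\qquad\text{as }p\to0\text{ in }\mathcal O . \tag{17}
$$

Suppose first that $\mathcal O$ contains an interval $(0,p_0)$. Since $n/M=-(\ln M)'$, the second relation in (17) makes $M$ bounded, which contradicts the first.

Suppose next that $\mathcal O$ accumulates at zero without containing such an interval. It then has components arbitrarily close to zero, with $Z=(1-\delta)g$ at both of their ends. On each of them, $Z-(1-\delta)g$ has an interior minimum, at which

$$
M(p)-M(1)=(1-\delta)\,s\,\frac gp,\qquad n(p)\ge(1-\delta)\,s(s+1)\,\frac g{p^2}.
$$

This gives $n/M\gtrsim1/p$, which again contradicts (17).

Hence $\mathcal O$ stays away from zero for every $\delta$, and $Z\sim g$. As $Z$ is convex, its derivative lies between its difference quotients, so this relation can be differentiated once:

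$$
Z(p)\sim\frac Qc\,p^{-s},\qquad M(p)\sim\frac{sQ}c\,p^{-s-1},\qquad D(q)=o(q^{-s-1}). \tag{18}
$$

The last relation follows from the first two and (16).

### E. Absence of steeper spectra

It remains to exclude $s>3/2$, for which $P=0$ and $Q>0$. Equations (12), (14) and (18) now give $X_D=o(1/K)$. We show in appendix B that (18) also implies

$$
X_L\ge\frac{s+1}{s-1}\,\frac QK+o(1/K). \tag{19}
$$

For small $\epsilon$ and large $K$, the right-hand side of (13) is then strictly positive. This contradicts $P=0$.

Thus $s=3/2$, and (18) reads $M(p)\sim\frac25b\,p^{-5/2}$, where $b$ is defined by

$$
Q=\tfrac4{15}\,bc . \tag{20}
$$

With $C=2^{-3/4}c$ and $B=2^{-7/4}b$, equations (6), (15) and (20) yield (3). This completes the proof of Result 1.

## V. Steady solutions with prescribed fluxes

We now show that the dual cascade exists.

**Result 2.** *For any $\mathcal P>0$ and $\mathcal Q>0$, there is a localized source with these injection rates and with $F^a=0$, for which (4) has continuous, positive, isotropic steady solutions such that*

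$$
\begin{aligned}
n^{a}_k,\ n^b_k&=Ck^{-3/2}-\frac B{\sqrt2}\,k^{-5/2}+O(k^{-7/2})&&(k\to\infty),\\
n^b_k&=Bk^{-7/2}+\sqrt2\left(\frac{B^2}{5C}-\frac{3C}4\right)k^{-5/2}+O(k^{-3/2})&&(k\to0),
\end{aligned}\tag{21}
$$

*where $C$ and $B$ are given by (3).*

Any positive spectrum is steady for some source. The content of Result 2 is that the source is localized, so that collisions balance to all orders in both inertial ranges. We first solve the equations as asymptotic series, and then build true spectra from these series.

### A. Expansion of the collision integrals

We look for spectra with the asymptotic expansions

$$
n(q)\simeq\sum_{j\ge0}c_jq^{-3/2-j},\qquad a(\omega)\simeq\sum_{j\ge0}a_j\omega^{-3/2-j},\qquad n(p)\simeq\sum_{j\ge0}b_jp^{-7/2+j}, \tag{22}
$$

for large $q$, large $\omega$ and small $p$. Here $c_0=c$ and $b_0=b$ are arbitrary positive numbers. We also require

$$
\mathrm{f.p.}\int_0^\infty p^i\,n(p)\,dp=0,\qquad i=0,1,2,\dots \tag{23}
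$$

The finite part, f.p., is obtained by cutting off the integral and discarding the divergent half-integer powers of the cut-offs. Condition (23) is compatible with $n>0$, since $cp^{-3/2}+bp^{-7/2}$ satisfies it. Its role is to remove the influence of intermediate frequencies on the two inertial ranges.

Under (22) and (23), we show in appendix D that, to all orders in $1/q$,

$$
\begin{aligned}
I_a(\omega)&\simeq a(\omega)M(q)+S_a,\\
I_b(q)&\simeq-n(q)A(\omega)-\sum_{l,m\ge0}\beta_{lm}\,c_la_m\,q^{-2-l-m}+S_b,
\end{aligned}\tag{24}
$$

where

$$
\beta_{lm}=\frac{\Gamma(-\frac12-l)\,\Gamma(l+m+2)}{\Gamma(\frac32+m)}
$$

and

$$
S_a=-\mathrm{f.p.}\!\int_0^{1/q}\! n(p)\,[n(\omega-p)-a(\omega)]\,dp,\qquad S_b=-\mathrm{f.p.}\!\int_0^{1/q}\! n(p)\,[n(q)-a(q+p)]\,dp . \tag{25}
$$

The expressions (25) are formal series. In them, $n(p)$ stands for its small-$p$ series, and each bracket for its large-frequency series, Taylor-expanded in $p$. The expansion of $I_b(1/q)$ follows from (8) by termwise integration.

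### B. Solution to all orders

In place of the $a_j$, we use as unknowns the coefficients of

$$
D(q)\simeq\sum_{j\ge0}d_jq^{-11/2-j}.
$$

They determine the series of $a$ through

$$
(1-q^{-2})\,a(q+1/q)=n(q)+D'(q). \tag{26}
$$

We write $O_*(q^{-\nu})$ for a series $\sum_{j\ge0}e_jq^{-\nu-j}$ in which $e_j$ involves only coefficients $c_i,b_i,d_i$ of index $i\le j$. Equation (26) gives

$$
a(q+1/q)=(1+q^{-2})\,n(q)+O_*(q^{-11/2}).
$$

In particular, $a_j-c_j$ involves only indices up to $j-2$.

Set $p=u/q$ in (25). Both brackets equal

$$
-q^{-2}n(q)-(u-1)\,q^{-1}n'(q)+O_*(q^{-11/2}),
$$

with coefficients that are polynomials in $u$. Integration over $0<u<1$ yields

$$
S_a=\sum_{l,m\ge0}\frac{(l+m)\,c_lb_m}{(m-\frac52)(m-\frac32)}\,q^{-1-l-m}+O_*(q^{-3}),\qquad S_a-S_b=O_*(q^{-3}). \tag{27}
$$

We must cancel the three series $I_a(\omega)-I_b(q)$, $I_a(\omega)$ and $I_b(1/q)$. Their leading coefficients behave as follows.

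- In $I_a(\omega)-I_b(q)$, the coefficient of $q^{-2}$ is $(4+\beta_{00})c^2$. It vanishes because $\beta_{00}=-4$.
- In $I_a(\omega)$, the coefficient of $q^{-1}$ vanishes because of the factor $l+m$ in (27).
- In $I_b(1/q)$, the coefficient of $q^{-2}$ vanishes if we take $d_0=c^2/(2b)$.

The first two cancellations are those that select the exponents $3/2$ and $7/2$.

Now let $j\ge1$, and suppose that all coefficients of lower index are known. The coefficients of $q^{-2-j}$, $q^{-1-j}$ and $q^{-2-j}$ in the three series give, respectively,

$$
\begin{aligned}
w_j\,c\,c_j&=\text{known terms},\\
\frac{j\,c}{(j-\frac52)(j-\frac32)}\,b_j&=\text{known terms and terms in }c_j,\\
b\,d_j&=\text{known terms and terms in }c_j,\ b_j .
\end{aligned}\tag{28}
$$

From (24) and the reflection formula for $\Gamma$,

$$
w_j=4+\frac4{2j+1}+\beta_{0j}+\beta_{j0}=4+\frac4{2j+1}-2\left[1+(-1)^j\right]g_j,\qquad g_j=\frac{\sqrt\pi\,(j+1)!}{\Gamma(j+\frac32)} .
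$$

For odd $j$, we have $w_j>0$. For even $j\ge2$, we have $w_j<0$, because $g_j$ increases with $j$ and $g_0=2$. The triangular system (28) therefore has a unique solution at every order.

We compute the first step explicitly. To leading order, the first bracket in (25) exceeds the second by

$$
c\,q^{-11/2}\left[-5(u-1)+\tfrac{15}4(u-1)^2\right].
$$

The finite parts of $\int_0^1u^{-7/2}(u-1)\,du$ and $\int_0^1u^{-7/2}(u-1)^2du$ are $-4/15$ and $-16/15$. Hence $S_a-S_b\simeq\frac83bc\,q^{-3}$. With $w_1=16/3$, the first two equations of (28) become

$$
\tfrac{16}3cc_1+\tfrac83bc=0,\qquad\tfrac43cb_1+\tfrac4{15}bc_1+2c^2=0,
$$

so that

$$
c_1=-\frac b2,\qquad b_1=\frac{b^2}{10c}-\frac{3c}2 . \tag{29}
$$

### C. From the series to positive spectra

The series need not converge. We sum them by Borel's method of cut-offs at increasingly remote scales [11], but we must preserve both positivity and the infinitely many conditions (23). For this we use an oscillating log-normal function, of the kind introduced by Stieltjes in the moment problem [12]:

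$$
\zeta(u)=\frac{e^{\pi^2/2}}{\sqrt{2\pi}}\int_{-\infty}^{\ln u}e^{-t^2/2}\cos(\pi t)\,dt,\qquad\int_0^\infty u^z\zeta'(u)\,du=e^{z^2/2}\cos(\pi z). \tag{30}
$$

This function tends to $0$ at the origin and to $1$ at infinity, in both cases faster than any power. The last integral in (30) vanishes at every half-integer $z$. An integration by parts then shows that $p^{-\alpha}\zeta(p/K)$ and $p^{-\alpha}\zeta(1/(Kp))$ satisfy (23), for every half-integer $\alpha$ and every $K>0$.

Let $\tilde c_j=c_j-b\,\delta_{j2}$ and $\tilde b_j=b_j-c\,\delta_{j2}$, and define

$$
n(p)=cp^{-3/2}+bp^{-7/2}+\sum_{j\ge1}\left[\tilde c_j\,p^{-3/2-j}\,\zeta\!\left(\frac p{K_j}\right)+\tilde b_j\,p^{-7/2+j}\,\zeta\!\left(\frac1{K_jp}\right)\right]. \tag{31}
$$

For each $N\ge1$, we have $|\zeta(u)|\lesssim u^N$ on the whole half-line. Using $N=1$ and $N=2j+2$, we can choose $K_j$ so large that the two terms of index $j$ are bounded in absolute value by

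$$
\eta\,2^{-j}\min(p^{-j-1/2},p^{\,j+1/2})\qquad\text{and}\qquad\eta\,2^{-j}\min(p^{\,j-9/2},p^{-j-11/2}),
$$

where $\eta=\min(b,c)/2$. These bounds have three consequences.

1. They are at most $\eta2^{-j}p^{-3/2}$ and $\eta2^{-j}p^{-7/2}$. The sum is therefore continuous, and $n\ge\frac12(cp^{-3/2}+bp^{-7/2})>0$.
2. The terms with $j>J$ add up to $O(p^{-3/2-J})$ at infinity and $O(p^{J-7/2})$ at zero. Hence $n$ has the expansions (22).
3. For each $i$, the terms with $j\ge i+4$ have absolutely summable $i$-th moments. Hence (23) holds term by term.

We define $a(\omega)$ by equation (9) with $f_a=0$. This function is positive and continuous, with $a(2)=n(1)/2$, and it satisfies $I_a=0$ exactly.

By appendix D, the two integrals in (9) have asymptotic expansions, and the one on the left starts with $\frac25bq^{5/2}$. Their ratio $a$ thus has an expansion too. This expansion is the unique series that cancels the formal expression for $I_a$, so it is the series found in section V B.

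It follows that $I_b(q)$ and $I_b(1/q)$ are both $O(q^{-\infty})$. Setting $f_b=I_b$, we obtain an exact steady solution with a localized source.

Result 1 applies to this solution, so its injection rates are given by (15) and (20). They take all positive values as $c$ and $b$ vary. Finally, (29) becomes (21) in the original units. This completes the proof of Result 2.

## VI. Discussion

The kinetic equations of the KGMH model sustain a steady dual cascade. Its short-wave part has the $k^{-3/2}$ spectrum found in [4], with the same constant up to the normalization noted in section II. The condensate assumed there is replaced by a $k^{-7/2}$ spectrum, which the short waves determine. This is consistent with the absence of local KZ solutions, because the long waves enter the short-wave balance at leading order.

The direction of the particle flux agrees with Fjørtoft's argument [1]. Removing a particle at frequency $K$ removes an energy of at least $K/2$, so a finite energy flux cannot carry particles to infinite frequency. The stronger statement proved here is that the inverse flux is compulsory. A localized source that injects energy but no net particles admits no steady state with a power-law tail steeper than $k^{-1}$.

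Both results extend to the $O(N)$ model with $N-1$ equally populated Goldstone species. The massive collision integral is multiplied by $N-1$, and the equation for each massless species is unchanged. One then divides $\mathcal P$ and $\mathcal Q$ by $N-1$ in (3).

As for any KZ spectrum, weak nonlinearity limits the range in which the field equation can follow (2). The mean-square field at scale $k$ is of order $k^2n_k$. This suggests the restrictions $k\gg B^{2/3}$ for the long waves and $k\ll\min(B^{-2/3},C^{-2})$ for the short ones. The range widens without bound when both fluxes are reduced by a common factor. These are order-of-magnitude estimates: our proofs concern the kinetic equations only.

Several questions remain open. Result 1 holds for every localized source, but in Result 2 the source is constructed together with the spectra, and we have not proved existence for a source given in advance. We have not classified tails with $s\le1$, which include the Rayleigh-Jeans spectra. Nor have we studied the stability of the dual cascade or the approach to it in time.

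## Appendix A: Particle budget

The inner integral in (7) is

$$
\int_{\omega-p}^\infty T\,dr=n(p)\left[D(q)+\int_{\omega-p}^qn\,dr\right]-\int_{\omega-p}^\infty a(p+r)\,n(r)\,dr .
$$

Setting $u=p+r-q$ in the last term, we obtain $Q(q)-P(q)/q=D(q)U+G_1-G_2$, with

$$
U=\int_{1/q}^q\Big(1-\frac pq\Big)n(p)\,dp,\qquad G_1=\iint_{p,r<q,\ p+r>\omega}\Big(1-\frac pq\Big)n(p)n(r)\,dp\,dr,
$$

$$
G_2=\frac1q\int_{1/q}^\infty du\;a(q+u)\int_u^{u+q-1/q}(r-u)\,n(r)\,dr .
$$

Splitting the integral $U$ at $p=\sqrt q$ shows that $U\sim M(1/q)$.

**Long waves.** In the part of $G_1$ with $p<1$, the variable $r$ spans an interval of length $p-1/q$ on which $n(r)\sim cq^{-s}$. This part is therefore $[1+o(1)]\,cq^{-s}Z(1/q)$.

In the part of $G_1$ with $r<1$, we have $1-p/q<1/q$, so this part is $O(q^{-s-1}Z(1/q))$. The part of $G_2$ with $r<1$ obeys the same bound, because its inner integral is $Z(u)\le Z(1/q)$.

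**Remaining terms.** Let $G_1^>$ and $G_2^>$ denote what is left, and set $E=G_1^>-G_2^>$. For $x\ge1$, the spectrum $n(x)$ lies between two positive multiples of $x^{-s}$, and $a(x)\lesssim x^{-s}$ for $x\ge2$. Integrating first over the larger frequency in $G_1^>$, and over $u$ in $G_2^>$, gives

$$
q^{-s}\!\int_1^qp^{1-s}dp\ \lesssim\ G_1^>\ \lesssim\ q^{-s}\!\int_1^qp^{1-s}dp,\qquad G_2^>\lesssim q^{-s-1}\!\int_1^qr^{2-s}dr .
$$

Both terms tend to zero. For $s\ge2$, we have $G_2^>=o(G_1^>)$, and so $E>0$ for large $q$.

For $1<s<2$, we rescale all frequencies by $q$. Dominated convergence in each of the two integrals gives

$$
q^{2s-2}E\to c^2\int_0^1(1-x)\,dx\int_{1-x}^\infty T_s(x,y)\,dy,
$$

where

$$
T_s(x,y)=(xy)^{-s}-(x+y)^{-s}\,(x^{-s}+y^{-s}).
$$

This function is positive, because $(x+y)^s>x^s+y^s$ for $s>1$. Again $E>0$ for large $q$, which proves (11).

## Appendix B: Energy budget

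Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Set $\Theta(x)=\theta(x/K)$. We multiply the two equations (5) by

$$
\varphi_a(q+1/q)=(q+1/q)\,\Theta(q),\qquad\varphi_b(p)=p\,\Theta(\max(p,1/p)),
$$

and integrate. All integrals converge absolutely, and we obtain

$$
P+O(K^{-\infty})=\iint_{p<r,\ pr\ge1}T\,H\,dp\,dr,\qquad H=\varphi_b(p)+\varphi_b(r)-\varphi_a(p+r).
$$

The test functions are chosen so that $H=0$ on the boundary $pr=1$.

### 1. Local triads

For $p>\epsilon K$, we rescale by $K$ and use dominated convergence. This region contributes $c^2K^{3-2s}[\Phi_\epsilon+o(1)]$, where

$$
\Phi_\epsilon=\iint_{\epsilon<x<y}T_s(x,y)\,\big\{x[\theta(x)-\theta(x+y)]+y[\theta(y)-\theta(x+y)]\big\}\,dx\,dy .
$$

The integrand is nonnegative. Thus $\Phi_\epsilon$ is positive and increases as $\epsilon$ decreases.

### 2. Nonlocal triads

For $p<\epsilon K$, the function $H$ vanishes at the lower limit $r=\max(p,1/p)$ and for $r<K/2$. Its derivative $\partial_rH$ is supported in $K/2\le r\le2K$. In this range

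$$
\varphi_a'(\omega)=(\omega\Theta)'-\Theta''+O(K^{-4}),
$$

where $\Theta$ is evaluated at $\omega$. A Taylor expansion in $p$ then gives

$$
\partial_rH=-2p\,\Theta'(r)-(pr-1)\,\Theta''(r)+O\!\left(p(1+p)K^{-2}\right). \tag{B1}
$$

Since $1/r\le p\le K$, we have $|\partial_rH|\lesssim p/K$, and therefore $|H|\lesssim p$.

We write $T=n(p)[n(r)-a(p+r)]-n(r)a(p+r)$. The last term contributes $O(\epsilon^2K^{3-2s})$. In the first term we integrate by parts in $r$. The boundary terms vanish, leaving

$$
\int_0^{\epsilon K}dp\;n(p)\int_{r>\max(p,1/p)}\left[D(r)+\int_{r+1/r}^{r+p}a\right]\partial_rH\,dr . \tag{B2}
$$

The term containing $D$ is $X_D$, and it obeys the bound in (14). In the other term, the integral of $a$ is $O(pK^{-s})$. The range $p>1$ thus contributes at most a constant times

$$
K^{-s}\int_1^{\epsilon K}p^{2-s}dp=O(\epsilon K^{3-2s})+o(1/K).
$$

The range $p<1$ defines $X_L$, which obeys the bound in (14). This proves (13).

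### 3. Energy flux due to the long waves

Assume now (18). For $p<1$, the integral of $a$ in (B2) equals $cr^{-s}(p-1/r)[1+o(1)]$, uniformly. With $x=1/r$, we have

$$
\int_x^1(p-x)^2\,n\,dp=2\int_x^1Z\,dp\sim\frac{2}{s-1}\,\frac Qc\,r^{s-1},
$$

$$
\int_x^1p\,(p-x)\,n\,dp=2\int_x^1Z\,dp+xZ(x)\sim\frac{s+1}{s-1}\,\frac Qc\,r^{s-1}.
$$

Inserting (B1) into (B2) gives

$$
X_L=-\frac{2Q}{s-1}\int\left[(s+1)\frac{\Theta'(r)}r+\Theta''(r)\right]dr+o(1/K).
$$

Since $\int\Theta''dr=0$ and $-\int\Theta'\,dr/r\ge1/(2K)$, we obtain (19).

## Appendix C: Kolmogorov constant of the energy cascade

We write each difference of $\theta$ in $\Phi_\epsilon$ as an integral of $-\theta'$. Monotone convergence and the symmetry in $x$ and $y$ give

$$
\lim_{\epsilon\to0}\Phi_\epsilon=-\int\theta'(t)\,dt\int_0^tx\,dx\int_{t-x}^\infty T_s\,dy .
$$

For $s=3/2$, the inner double integral does not depend on $t$, so we may set $t=1$. Then

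$$
\int_{1-x}^\infty T_{3/2}\,dy=2x^{-3/2}\left[(1-x)^{-1/2}-1\right]-\frac{2\,(1-\sqrt{1-x})^2}{x^2\sqrt{1-x}} .
$$

We multiply by $x$ and integrate over $(0,1)$. The first term gives $2\pi-4$. With $v=\sqrt{1-x}$, the second gives

$$
4\int_0^1\frac{1-v}{1+v}\,dv=8\ln2-4 .
$$

Their difference is $2\pi-8\ln2$, as stated in (15). This combination was first obtained for the reduced equation of [4].

## Appendix D: Finite-part expansions

Let $n$ satisfy (22) and (23), and define

$$
m_i(x)=\mathrm{f.p.}\int_0^xp^i\,n\,dp\simeq\sum_{j\ge0}\frac{b_j\,x^{i+j-5/2}}{i+j-\frac52}.
$$

Let $\gamma\ge0$. Take either $h(t)=(1-t)^{-\gamma}$ and $\tau=1/2$, or $h(t)=(1+t)^{-\gamma}$ and $\tau=\infty$. Denote by $h_i$ the Taylor coefficients of $h$ at zero. For $N\ge3$ and large $L$, uniformly in $0<x\le1$, we claim that

$$
\int_x^{\tau L}n(p)\,h(p/L)\,dp=\sum_{j<N}c_jL^{-1/2-j}\,\mathrm{f.p.}\!\int_0^\tau t^{-3/2-j}h\,dt-\sum_{i<N}h_iL^{-i}m_i(x)+O(L^{-N}). \tag{D1}
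$$

This identity is linear in $n$, and $h$ differs from its Taylor polynomial of degree $N-1$ by $O(t^N)$ on $(0,\tau)$. We check it on two kinds of functions.

For a single power $p^{-3/2-j}$ with $j<N$, we write the integral as $\mathrm{f.p.}\int_0^{\tau L}-\,\mathrm{f.p.}\int_0^x$. Rescaling the first term and Taylor-expanding $h$ in the second gives (D1).

The remainder $\rho=n-\sum_{j<N}c_jp^{-3/2-j}$ still satisfies (23), and $p^N\rho$ is absolutely integrable on $(0,\infty)$. Replacing $h$ by its Taylor polynomial therefore costs $O(L^{-N})$. For $i<N$, condition (23) gives

$$
\int_x^{\tau L}p^i\rho\,dp=-\mathrm{f.p.}\int_0^xp^i\rho\,dp+O(L^{i-N-1/2}).
$$

This proves (D1).

We apply it to the exact expressions

$$
I_a(\omega)=\int_{1/q}^{\omega/2}n(p)\,n(\omega-p)\,dp-a(\omega)\,[M(1/q)-M(q)],
$$

$$
I_b(q)=n(q)\,[M(1/q)-A(\omega)]-\int_{1/q}^\infty n(p)\,a(q+p)\,dp ,
$$

in which $M(1/q)=-m_0(1/q)$ by (23). We replace $n(\omega-p)$ and $a(q+p)$ by truncations of their series. The error is smaller than any chosen power of $1/q$ if enough terms are kept, because $M(1/q)\lesssim q^{5/2}$. Each term is then of the form (D1), with $x=1/q$ and $L=\omega$ or $L=q$.

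The terms containing the $m_i$ add up to $S_a$ and $S_b$. In $I_b$, the remaining finite parts are the Beta functions $\beta_{lm}$. In $I_a$, symmetrization in $l$ and $m$ turns them into

$$
\frac12\sum_{l,m\ge0}c_lc_m\,\omega^{-2-l-m}\,\frac{\Gamma(-\frac12-l)\,\Gamma(-\frac12-m)}{\Gamma(-1-l-m)} .
$$

Every term of this sum vanishes, because the denominator is at a pole of $\Gamma$. This proves (24).
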